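# Positive Energy in Nonlocal Massive Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a nonlinear positive energy theorem for three-dimensional Non-Local Massive Gravity (NLMG), previously known to have positive energy only at the linearized level. We first resum the theory as four-dimensional Einstein gravity on the slab between a negative-tension brane and an Anti-de Sitter boundary with vanishing stress tensor. This reproduces its derivative expansion to all orders, and its exact linearized equations. We then show that every complete, asymptotically conical solution with a planar boundary slice has non-negative energy, and that only flat solutions have zero energy. Matter obeying the dominant energy condition is allowed, and no symmetry or smallness is assumed. In particular, two-sided black holes in this class must have an angle excess. We construct small ones perturbatively, and we find exact black holes with warped asymptotics.

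---

A ghost-free spectrum says little about strong fields. In Einstein gravity, the gap is closed by the positive energy theorem [1]. For three-dimensional massive gravities the matter is more delicate. Their gravitons have positive energy only if the Einstein-Hilbert term has the "wrong" sign, as in New Massive Gravity [2], and higher-derivative terms add contributions of no evident sign to the spinorial identities (see [3] for the topologically massive case).

Bueno, Cano and Hennigar introduced an infinite-derivative theory of this type, Non-Local Massive Gravity (NLMG) [4]. Its action is minus the one induced on a brane in Anti-de Sitter (AdS) space [5],

$$
I_{\rm NLMG}=-I_{\rm bgrav}=-\int\frac{d^3x\sqrt{-h}}{16\pi G}\Big[R-\ell^2\Big(R_{ab}R^{ab}-\tfrac38R^2\Big)+\dots\Big].\tag{1}
$$

Using the resummed quadratic action of [6], they showed that flat space supports a tower of positive-energy gravitons, and they conjectured that the theory has asymptotically flat black holes. We know of no positivity result for NLMG beyond linear order.

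In this paper we prove positivity in the nonlinear theory. We write NLMG as a local boundary-value problem in four dimensions and apply Witten's method to it. The closest earlier results are due to Cheng and Skenderis [7] and to Chruściel and Wutte [8], from whom we take the near-boundary expansion of the spinor and the use of the twistor equation. The latter authors prove positivity of a weighted holographic energy for conformally static boundaries with spherical or toroidal sections. Here the holographic energy vanishes identically, the boundary metric is dynamical, and its sections are non-compact. The energy is instead a cone angle, whose sign is controlled by the growth of the boundary spinors.

**NLMG on a slab:** Let $\Pi^{ab}\equiv16\pi G\ell\,(-h)^{-1/2}\delta I_{\rm bgrav}/\delta h_{ab}=-\ell G^{ab}+\dots$. The series in (1) is fixed order by order by [4, 5]

$$
\Pi=\frac\ell2\Big[R+\Pi_{ab}\Pi^{ab}-\frac12\Pi^2\Big],\tag{2}
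$$

and the field equations with matter are $\Pi_{ab}=8\pi G\ell\,T_{ab}$. Since the series is formal, any statement about strong fields needs a resummation. We use the following one.

Consider a four-dimensional Einstein spacetime, with cosmological constant $-3/\ell^2$, bounded by a brane and by a conformal boundary. Near the latter [9],

$$
ds^2=\frac{\ell^2}{z^2}\big[dz^2+g(z)\big],\qquad g=g_{(0)}+z^2g_{(2)}+z^3g_{(3)}+\dots,\tag{3}
$$

where $-g_{(2)}$ is the Schouten tensor of $g_{(0)}$. We leave $g_{(0)}$ free and impose the Neumann condition of Compère and Marolf [10],

$$
g_{(3)}=0.\tag{4}
$$

On the brane, with induced metric $h_{ab}$, we impose

$$
Kh_{ab}-K_{ab}-\frac2\ell h_{ab}=8\pi G\ell\,T_{ab},\tag{5}
$$

where $K_{ab}$ is defined with the normal pointing into the slab. This is the junction condition for a negative-tension brane, with $G_4=G\ell$. The vacuum is the region $0<z\le\ell$ of Poincaré AdS, which is the side discarded in the usual brane-world construction.

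Let us show that this problem reproduces (1) to all orders. Define $K_{ab}[h]$ by equating the left-hand side of (5) to $\Pi_{ab}[h]$. Then $Kh^{ab}-K^{ab}$ is the gradient of the functional $(4/\ell)\int\sqrt{-h}+16\pi G\ell\,I_{\rm bgrav}$. Eq. (2) becomes the Gauss constraint $K^2-K_{ab}K^{ab}=R+6/\ell^2$, and diffeomorphism invariance gives the Codazzi constraint. The functional therefore solves the radial Hamilton-Jacobi equations, so the flow $\partial_\sigma h_{ab}=2K_{ab}[h]$ generates an Einstein metric $d\sigma^2+h(\sigma)$ [11].

Set $z=\ell e^{-\sigma/\ell}$ and $h(\sigma)=\ell^2g(z)/z^2$. The flow becomes

$$
z\,g^{ac}\partial_zg_{cb}=\ell\big(2\Pi^a_b-\Pi\,\delta^a_b\big)=\sum_{n\ge1}z^{2n}\,\mathcal K^a_{(n)b}[g],\tag{6}
$$

where $\mathcal K_{(n)}$ is local and has $2n$ derivatives. At each order in derivatives the solution is a polynomial in $z^2$, so (4) holds.

Conversely, take a solution of (4), with $z$ chosen so that the brane is at $z=\ell$. As a formal series it is determined by $g_{(0)}$ [9], and the relation $h=g(\ell)=g_{(0)}+O(\partial^2)$ can be inverted order by order. Hence it is the solution just constructed, and (5) is the NLMG equation.

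The slab also reproduces the linearized theory exactly. A transverse-traceless mode with $\Box=m^2$ has a profile obeying $u''-2u'/z+m^2u=0$, and (4) selects $u=\cos mz+mz\sin mz$. With $x=\ell^2m^2$, the left-hand side of (5) is

$$
\frac{u'(\ell)}{2u(\ell)}\,\delta h_{ab}=\ell\big[-1+xF(x)\big]G^{(1)}_{ab},\qquad F=\frac{\sin\sqrt x}{x\sin\sqrt x+\sqrt x\cos\sqrt x}.\tag{7}
$$

The trace equation follows from (2) and gives $R^{(1)}=0$ in vacuum. These are the equations of [4], with masses $m_n=(2n-1)\pi/2\ell$. From now on, a solution of NLMG means a smooth solution of the slab problem.

**Energy of conical solutions:** We set $\ell=1$ until further notice. We consider solutions containing a spacelike slice $\Sigma$ with three properties.

(i) $\Sigma$ is connected, orientable and complete as a metric space. Its boundary $S$ lies on the brane, which it meets orthogonally.

(ii) One component $S_0$ of its conformal boundary is a plane. In a collar of $S_0$, the metric is (3) with $g(z)$ smooth up to $z=0$, and $\Sigma$ is tangent to $\partial_z$. Outside a compact subset of $S_0$, the collar extends to the brane, which lies at $z=1$. We call this outer region the end.

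(iii) The metric induced by $g_{(0)}$ on $S_0$ is $e^{2\omega}|dw|^2$, with $w\in\mathbb C$. For some $\alpha,\tau>0$, and with $r\equiv|w|^\alpha$,

$$
\omega=(\alpha-1)\log|w|+O(r^{-\tau}),\qquad k_{AB}=O(r^{-1-\tau}),\qquad \frac{g(z)-g_{(0)}}{z^2}=O(r^{-1-\tau}).\tag{8}
$$

Here $k_{AB}$ is the extrinsic curvature of $S_0$ in $g_{(0)}$, and components refer to orthonormal frames. In the first two estimates, each derivative along $S_0$ gains a factor $1/r$. The third holds uniformly in $z$, and also for derivatives up to second order, with no gain required.

Nothing else is assumed about the topology of $\Sigma$ or about its other ends. The conditions allow for angular momentum, which gives $k_{AB}\sim r^{-2}$.

Far away, the brane is a cone of total angle $2\pi\alpha$. In Einstein gravity such a cone has energy $(1-\alpha)/4G$ [12]. In (1) the sign is reversed and the higher-derivative terms die off at infinity, so

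$$
E=\frac{\alpha-1}{4G}.\tag{9}
$$

Our main result is the following.

*If (i)–(iii) hold and $T_{ab}$ obeys the dominant energy condition, then $E\ge0$. If $E=0$, the bulk Weyl tensor vanishes on $\Sigma$, and both $T_{ab}$ and the Riemann tensor of the brane vanish on $S$.*

To prove it, we assume $\alpha\le1$ and construct two Killing spinors along $\Sigma$.

**Witten identity:** Being an orientable three-manifold, $\Sigma$ is spin. We use four-component Dirac spinors and let vectors act by Clifford multiplication, $XY+YX=-2X\!\cdot\!Y$. The unit normal $e_0$ of $\Sigma$ is Hermitian, and a tangent orthonormal frame $e_j$ is anti-Hermitian. Define

$$
\hat\nabla_X=\nabla_X+\tfrac i2X,\qquad \mathcal D=e_j\hat\nabla_j=\mathcal D_0-\tfrac{3i}2,\qquad \mathcal D_0=e_j\nabla_j .
$$

The curvature of $\hat\nabla$ is the Weyl tensor acting on spinors. For a compact region of $\Sigma$ with outward normal $\nu$ and boundary frame $e_A$, $A=1,2$, the Einstein equations give [1, 8, 13]

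$$
\int\big(|\hat\nabla\psi|^2-|\mathcal D\psi|^2\big)=\oint U,\qquad U={\rm Re}\,\langle\psi,\nu e_A\hat\nabla_A\psi\rangle.\tag{10}
$$

On the brane we impose the bag condition $i\nu\psi=\psi$, familiar from hyperbolic mass theorems with boundary [14]. The Gauss formula reads $\nabla_A=D_A-\frac12\nu K(e_A)$, where the intrinsic derivative $D_A$ commutes with $i\nu$ and $K(e_A)=K_{AB}e_B-K_{A0}e_0$. Since $\nu e_A$ anticommutes with $i\nu$, the $D_A$ term drops out of $U$. Using (5), what remains is

$$
U=\big\langle\psi,\big(\tfrac12K_{AA}-1+\tfrac12K_{A0}e_Ae_0\big)\psi\big\rangle=-4\pi G\,\langle\psi,\mathcal T\psi\rangle,\tag{11}
$$

where $\mathcal T\equiv T_{00}+T_{0A}e_Ae_0$. The dominant energy condition gives $\mathcal T\ge0$. The negative tension has cancelled exactly.

We also need to invert $\mathcal D$. Green's formula is $\int(\langle\xi,\mathcal D_0\phi\rangle-\langle\mathcal D_0\xi,\phi\rangle)=\oint\langle\xi,\nu\phi\rangle$. For compactly supported $\phi$ with $i\nu\phi=\pm\phi$ on $S$, it gives

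$$
{\rm Im}\int\big\langle\phi,(\mathcal D_0\mp\tfrac{3i}2)\phi\big\rangle=\mp\Big(\tfrac32\|\phi\|^2+\tfrac12\int_S|\phi|^2\Big),
$$

where $\|\cdot\|$ is the $L^2(\Sigma)$ norm. Therefore

$$
\big\|(\mathcal D_0\mp\tfrac{3i}2)\phi\big\|\ge\tfrac32\|\phi\|.\tag{12}
$$

Let $\mathcal C$ be the space of smooth, compactly supported spinors with $i\nu\phi=\phi$ on $S$. Then $\mathcal D\mathcal C$ is dense in $L^2$. Indeed, a spinor $\xi\in L^2$ orthogonal to it is a weak solution of $(\mathcal D_0+\frac{3i}2)\xi=0$ with $i\nu\xi=-\xi$ on $S$. This local boundary condition is elliptic, so $\xi$ is smooth up to $S$ [15]. Completeness provides compactly supported cutoffs $\chi_n\to1$ with $|d\chi_n|\le1/n$. Applying (12) to $\chi_n\xi$ gives $\frac32\|\chi_n\xi\|\le\|\xi\|/n$, so $\xi=0$.

**Boundary spinors:** In the collar we refer frames and Clifford products to the metric $dz^2+g(z)$, whose connection is $\bar\nabla$. Let $P_\pm=\frac12(1\pm ie_z)$. Under this conformal rescaling,

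$$
Z_X\equiv z^{1/2}\hat\nabla_X\psi=\Big(\bar\nabla_X+\frac izXP_-\Big)\big(z^{1/2}\psi\big).
$$

Along the level sets of $z$ we have $\bar\nabla_A=D_A+\frac12e_z\mathcal A(e_A)$, where $D$ now denotes the connection of $g(z)$ and $\mathcal A=\frac12g^{-1}\partial_zg$. Write $\psi=z^{-1/2}(a+zb)$ with $P_+a=a$ and $P_-b=b$. Then

$$
\begin{aligned}
P_+Z_A&=D_Aa+ie_Ab+\tfrac z2e_z\mathcal A(e_A)b,\\
P_-Z_A&=zD_Ab+\tfrac12e_z\mathcal A(e_A)a,\\
Z_z&=\bar\nabla_za+z\bar\nabla_zb .
\end{aligned}\tag{13}
$$

In terms of the rescaled measures, the density of $|\hat\nabla\psi|^2$ is $z^{-2}|Z|^2$, and that of $U$ is $z^{-2}{\rm Re}\langle a+zb,\nu e_AZ_A\rangle$. Square integrability thus requires the boundary values $\epsilon,\eta$ of $a,b$ to obey the twistor equation along $S_0$,

$$
D_A\epsilon+ie_A\eta=0.\tag{14}
$$

With $J=e_1e_2$, this is equivalent to $(D_1+JD_2)\epsilon=0$ and $\eta=-ie_1D_1\epsilon$.

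To solve it, use the frame $e^{-\omega}\partial_A$ and set $\epsilon=e^{\omega/2}f$. Up to the sign convention for $k_{AB}$,

$$
D_A\epsilon=e^{-\omega/2}\Big(\partial_A-\tfrac12e_Ae_B\,\partial_B\omega+\tfrac12e^{\omega}k_{AB}e_0e_B\Big)f .
$$

The middle term drops out of $D_1+JD_2$ because $e_1+Je_2=0$. On the image of $P_+$, the matrices $e_0e_1$ and $e_0e_2$ can be taken to be real Pauli matrices. They anticommute with $J$, and $J^2=-1$. The equation is therefore real. Identifying real spinors with complex numbers so that $J$ acts as $i$, it becomes

$$
\partial_{\bar w}f=s\bar f,\qquad |s|\le Ce^\omega|k|=O(|w|^{-1-\alpha\tau}).\tag{15}
$$

This is Vekua's equation [16], and it has a solution tending to any prescribed constant $c$. We recall the argument. Decrease $\tau$ so that $\alpha\tau<1$, and let $\mathsf C$ denote convolution with $1/\pi w$. The map $f\mapsto\mathsf C(s\bar f)$ sends bounded sets of continuous functions to equicontinuous sets that are uniformly $O(|w|^{-\alpha\tau})$, so it is compact. If $f=\mathsf C(s\bar f)$, then $f\exp[-\mathsf C(s\bar f/f)]$ is entire and vanishes at infinity, so $f=0$. (The ratio is set to zero where $f$ vanishes.) The Fredholm alternative now solves $f=c+\mathsf C(s\bar f)$.

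Thus $f=c+O(r^{-\tau})$, and interior elliptic estimates on discs of radius $|w|/2$ show that each derivative gains a factor $1/r$. Complexifying the two real solutions, we obtain a two-dimensional complex space of solutions of (14). The nonzero ones behave as

$$
|\epsilon|\sim r^{(\alpha-1)/2\alpha},\qquad |D\epsilon|+|\eta|+|D\eta|\le C\,r^{(\alpha-1)/2\alpha}\Big(\frac{|\alpha-1|}{r}+\frac1{r^{1+\tau}}\Big).\tag{16}
$$

This is where the sign of the energy enters. If $\alpha\le1$, then $\epsilon$ is bounded, and $D\epsilon$, $\eta$ and $D\eta$ are $O(r^{-1-\beta})$ for some $0<\beta\le\tau$.

**Positivity:** Assume $\alpha\le1$. Extend $\epsilon$ and $\eta$ by $\bar\nabla$-parallel transport along $z$, and define

$$
\psi_0=\zeta\,z^{-1/2}\big(\epsilon+z\chi(z)\eta\big).\tag{17}
$$

Here $\chi=1$ near $z=0$ and $\chi=0$ near $z=1$. The cutoff $\zeta$ is supported in the collar, and equals one both near $z=0$ and at large $r$. By construction, $\psi_0$ obeys the bag condition.

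By (4), $\mathcal A=zg_{(2)}+O(z^3)$. In the parallel trivialization, the frames, the connection $D$ and the Hermitian product differ from their boundary values by $O(z^2)$. Hence, near $z=0$, (13) and (14) give

$$
P_+Z_A=O(z^2),\qquad P_-Z_A=z\,s_A+O(z^3),\qquad Z_z=0,\tag{18}
$$

where $s_A\equiv D_A\eta+\frac i2g_{(2)}(e_A)\epsilon$. Throughout the end, (8) and (16) give the uniform bounds

$$
|P_+Z_A|+|Z_z|\le Cz^2r^{-1-\beta},\qquad |P_-Z_A|\le Cz\,r^{-1-\beta}.\tag{19}
$$

In particular, $\hat\nabla\psi_0\in L^2$.

Next we show that $\psi_0$ carries no flux to infinity. On a surface $z=\delta$, the operator $\nu e_A=-e_ze_A$ exchanges the images of $P_\pm$. By (18), the flux density is

$$
-\delta^{-1}\,{\rm Re}\langle\epsilon,e_z\,e_As_A\rangle+O(\delta).
$$

The absence of a finite term is due to (4). The divergent term also vanishes, as in the static case of [8]. To see this, compute the curvature of $D$ on $\epsilon$ in two ways, from (14) and from the fact that the three-dimensional Riemann tensor is determined by $g_{(2)}$:

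$$
-i\big(e_2D_1\eta-e_1D_2\eta\big)=\tfrac12\big[e_1\,g_{(2)}(e_2)-e_2\,g_{(2)}(e_1)\big]\epsilon .
$$

This says that $e_2s_1=e_1s_2$. Multiplying by $e_1e_2$ gives $e_As_A=0$.

On a cylinder $r=R$ with unit tangents $e_\varphi$ and $e_z$, the operator $\nu e_\varphi$ commutes with $P_\pm$. Thus $\epsilon$ pairs with $P_+Z_\varphi$, and $z\chi\eta$ pairs with $P_-Z_\varphi$. By (19), these terms and the one involving $Z_z$ give a flux density $O(R^{-1-\beta})$, uniformly in $z$. The total flux through the cylinder is $O(R^{-\beta})$.

Now apply (10) to $\psi=\psi_0+\phi$ with $\phi\in\mathcal C$, and send first $\delta\to0$ and then $R\to\infty$. We obtain

$$
\|\hat\nabla\psi\|^2+4\pi G\int_S\langle\psi,\mathcal T\psi\rangle=\|\mathcal D\psi\|^2.\tag{20}
$$

By density, we can choose $\phi_n\in\mathcal C$ with $\mathcal D\phi_n\to-\mathcal D\psi_0$ in $L^2$. By (12), $\phi_n$ converges in $L^2$ to some $\phi$, and by (20), $\hat\nabla(\psi_0+\phi_n)\to0$ in $L^2$. The convergence therefore holds locally in $H^1$, up to the brane. The limit $\psi=\psi_0+\phi$ satisfies

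$$
\hat\nabla_j\psi=0\ \text{ on }\Sigma,\qquad i\nu\psi=\psi\ \text{ on }S,
$$

and so it is smooth.

By (13), such a spinor has the form $z^{-1/2}(a+zb)$ in the collar, with $a$ and $b$ parallel along $z$. Neither $z^{-1/2}$ nor $z^{1/2}$ is square integrable with the measure $z^{-3}dz$. Since $\psi-\psi_0\in L^2$, we must have $a=\epsilon$ and $b=\eta$.

In the end, the lines of $\partial_z$ reach the brane, where the bag condition forces $\eta=0$. Then (14) says that $D_A\epsilon=0$ at large $r$, which implies $\big|d\log|\epsilon|\big|\le C|k|$. Since $|k|$ is integrable along rays, $|\epsilon|$ cannot tend to zero. This contradicts (16) if $\alpha<1$. We have proved that $E\ge0$.

Suppose finally that $\alpha=1$. The spinors just constructed span a rank-two, $\hat\nabla$-parallel bundle $V$ over $\Sigma$. It is annihilated by the Weyl two-forms $W(e_j,e_k,\cdot,\cdot)$, which determine the whole Weyl tensor.

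Assume that $W\neq0$ on an open set. A nonzero real two-form acts on each of the two half-spinor spaces as a nonzero traceless matrix. The common kernel of the Weyl two-forms is therefore $\gamma_5$-invariant and has dimension at most two, so it equals $V$. For a parallel section $\psi$ of $V$ we have

$$
\hat\nabla_j(\gamma_5\psi)=ie_j\gamma_5\psi ,
$$

and the left-hand side lies in $V$. Thus $V$ is invariant under $\gamma_5$ and all the $e_j$. These generate every $4\times4$ matrix, which is a contradiction. Hence $W=0$ on $\Sigma$.

On $S$, the bundle $V$ fills the eigenspace $i\nu=1$, and $U=0$ for its parallel sections. By (11), the trace of $\mathcal T$ on this eigenspace, which is $2T_{00}$, vanishes. The dominant energy condition then gives $T_{ab}=0$. Eq. (5) reduces to $K_{ab}=h_{ab}$, and the Gauss equation with $W=0$ shows that the brane curvature vanishes on $S$. This completes the proof.

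**Black holes:** The theorem restricts the black holes conjectured in [4]. Suppose that a slice obeying (i)–(iii) continues through a bifurcation surface into a second copy of the exterior, with its own conformal boundary. If $\alpha=1$, the spinor $\psi$ would be square integrable near that second boundary, where $\psi_0=0$. We have seen that this is impossible for a nonzero parallel spinor. *Such a black hole must have a strict angle excess, $\alpha>1$.*

Small black holes with an excess can be constructed by a matched asymptotic expansion, in the manner of [17]. This construction is perturbative, and we do not prove that it converges. We restore $\ell$ and start from the AdS C-metric [18],

$$
ds^2=\frac{\ell^2}{(\ell-xr)^2}\Big[-Hdt^2+\frac{dr^2}H+r^2\Big(\frac{dx^2}Y+Yd\varphi^2\Big)\Big],\tag{21}
$$

with $H=1-\mu\ell/r$ and $Y=1-x^2+\mu x^3$. We keep the region $0\le x\le x_1$, $xr<\ell$, where $x_1=1+\mu/2+\dots$ is the first positive root of $Y$. This negative-tension side was studied in [19]. It obeys (5) at $x=0$, and regularity of the axis fixes the period of $\varphi$ to be $4\pi x_1/(3-x_1^2)=2\pi(1+\mu+\dots)$.

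This metric is not yet a solution of NLMG, because it violates (4) at order $\mu$. (The Schwarzschild-AdS geometry invoked in [4] also violates (4).) For $r\gg\mu\ell$, it is the linearized field of a mass $M=\mu/4G$ on the brane, with Newtonian potential $-\mu\ell/2r$.

The NLMG field of the same mass follows from (7). For a static mode of momentum $p$, we have $u/u'=\tanh(p\ell)/p-1/p^2\ell$ on the brane, and the transverse-traceless part of $T_{00}$ is half the density. The trace part of the metric cancels the $1/p^2$ term in $\delta h_{00}$, as in Einstein gravity. This gives the potential of [4], whose printed normalization is larger by $2\pi$:

$$
\Phi=-\frac{\mu\ell}2\int_0^\infty dp\,J_0(pr)\tanh p\ell .\tag{22}
$$

The two fields have the same source, so their difference is a source-free transverse-traceless perturbation. Its amplitude on the brane is proportional to $\mu(1-\tanh p\ell)/p$. Its bulk profile, fixed by $u(\ell)=1$ and $u'(\ell)=0$, is

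$$
u=\frac{pz\cosh p(z-\ell)-\sinh p(z-\ell)}{p\ell}.
$$

The product decays at least like $e^{-p\ell}$, so the difference is smooth on the whole slab. Adding it to (21) restores (4) at order $\mu$. Near the horizon it is constant to this order, and can be absorbed by rescaling the coordinates. Its only effect there is a redshift, given by

$$
\Delta\Phi(0)=\frac{\mu\ell}{2}\int_0^\infty dp\,(1-\tanh p\ell)=\frac\mu2\log2 .
$$

The horizon area of (21) is the period of $\varphi$ times $\mu^2\ell^2x_1/(1-\mu x_1)$. The temperature and entropy are therefore

$$
T_{\rm H}=\frac{1+\frac12\mu\log2+\dots}{4\pi\mu\ell},\qquad S_{\rm BH}=\frac{\pi\ell\mu^2}{2G}\Big(1+\frac52\mu+\dots\Big).\tag{23}
$$

The energy is $E=\mu/4G+\dots>0$, in agreement with the theorem. Integrating the first law gives $S_{\rm BH}=8\pi G\ell E^2\,[1-(5+2\log2)GE+\dots]$.

With other asymptotics, NLMG has exact black holes. Consider the doubly continued, massless Taub-NUT-AdS metric with squared NUT charge $3\ell^2/4$,

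$$
\begin{aligned}
\frac{ds^2}{\ell^2}&=\frac{d\rho^2}{N}+\Big(\rho^2+\frac34\Big)\Big[-(x^2-1)dt^2+\frac{dx^2}{x^2-1}\Big]+3N\,(dy+x\,dt)^2,\\
N&=\frac{(\rho^2-\frac14)(\rho^2+\frac{15}4)}{\rho^2+\frac34}.
\end{aligned}\tag{24}
$$

It is even in $\rho$, so its expansion (3) is even in $z$ and (4) holds. At $\rho=3/2$ we have $N=N'=4$. The principal curvatures of this surface, $\rho\sqrt N/\ell(\rho^2+\frac34)$ and $N'/2\ell\sqrt N$, both equal $1/\ell$, so (5) holds with $T_{ab}=0$. The region $\rho\ge3/2$ is thus an exact vacuum solution, with brane metric

$$
ds^2=3\ell^2\Big[-(x^2-1)dt^2+\frac{dx^2}{x^2-1}+4(dy+x\,dt)^2\Big].
$$

This has $R=0$, as (2) requires. Identifying $(t,y)\sim(t+c_1,y+c_2)$ with $c_1,c_2>0$ gives the warped black holes found in topologically massive gravity in [20]. The identification is spacelike for $x\ge1$ throughout the slab, since $3N>\rho^2+\frac34$ there.

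**Discussion:** The sign choice that makes the gravitons of NLMG healthy also makes its energy positive for arbitrarily strong fields. In the slab description the reason is simple. NLMG is ordinary Einstein gravity on the outer side of the brane, and the minus sign in (1) is what remains of a positive, divergent Planck mass after renormalization.

The theorem concerns this resummation, which agrees with the defining series to all orders and with the exact linearized theory. It makes no claim about finite truncations of (1). We also expect the planar topology of $S_0$ to be essential. At leading order in derivatives, NLMG admits time-symmetric dust on any negatively curved surface, and a surface with a handle can have any $\alpha>0$.

Several problems remain open. One is to establish well-posedness of the nonlinear evolution problem for the slab. Another is to turn the expansion (23) into an existence proof and to follow this branch to large masses. A third is to sharpen $E\ge0$ into a Penrose inequality, bounding the horizon area by the angle excess.
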